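# Symplectic blenders in the three-body problem: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guardia and Paradela proved that the planar three-body problem has a symplectic blender, and an orbit that accumulates in both time directions on an open subset of the manifold at parabolic infinity. We give a short proof of both statements, starting from the same previously known homoclinic orbits. It needs no KAM theory, no Diophantine condition, and no parabolic normal form or λ-lemma. The method also proves their transitivity theorem for pairs of twist maps, after a correction that we show to be necessary.

## 1. Introduction

### 1.1 The theorem

Fix masses $m_0,m_1,m_2>0$, energy $H_0<0$ and angular momentum $\Theta$. After reduction, the planar three-body problem is a five-dimensional flow. When the third body is far from the other two, the classical Jacobi, Poincaré and polar coordinates put the Hamiltonian in the form

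$$H=-\frac{\nu}{2L^2}+\frac{p^2}{2}-\frac1r+\frac{(\Theta-L+|z|^2)^2}{2r^2}+\frac{V(1/r,\lambda,L,z)}{r^3}.\tag{1}$$

Here $(r,p)$ are the radial variables of the third body, and $(\lambda,L)$ and $z\in\mathbb C$ are the Poincaré elements of the binary. The constant $\nu$ is positive, and $V$ is analytic up to $1/r=0$. McGehee's compactification adds the points $1/r=0$. The three-dimensional manifold $\mathcal E_\infty=\{1/r=p=0\}$ has coordinates $(\lambda,z)$ and is filled by the periodic orbits $z=\text{const}$.

We recall the definition of a blender from [GP, §2.2]. Let $Q=[-1,1]^4$ be a box in a section, with coordinates $(x,\xi,\eta,y)$ and the maximum norm. The return map is assumed to have invariant cones that make these directions strongly stable, stable, unstable and strongly unstable, respectively. A *cu-strip* is a surface

$$\{(x,\xi)=h(\eta,y):\ \gamma_-(y)\le\eta\le\gamma_+(y),\ |y|\le1\}\subset Q,$$

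where $h$ and $\gamma_-<\gamma_+$ are $C^1$ with derivatives of norm at most $1$. This class contains the strips of [GP], whose slopes are smaller.

Let $P\in Q$ be a hyperbolic periodic point. The pair $(P,Q)$ is a *cu-blender* if every cu-strip meets $W^s(P)$, and this persists under $C^1$-small perturbations. A *cs-blender* is defined by reversing time and exchanging $(x,\xi)$ with $(y,\eta)$. A *symplectic blender* consists of one of each, with homoclinically related periodic points.

**Theorem 1** ([GP, Theorems C and D]). *Let $m_0\ne m_1$ and $H_0<0$, and let $|\Theta|$ be sufficiently large.*

*(a) The return map to some four-dimensional section has a symplectic blender.*

*(b) There is an oscillatory orbit whose $\alpha$- and $\omega$-limit sets both contain the same nonempty open subset of $\mathcal E_\infty$.*

By reflection we may assume $\Theta>0$.

### 1.2 The starting point

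Like [GP], we start from the earlier computation of the homoclinic orbits to $\mathcal E_\infty$ by Guardia, Martín, Paradela and Seara. We use the following part of [GMPS, Theorem 4.5, Proposition 4.6, and the Birkhoff normal form in the proof of Theorem 4.7]. It is our only input beyond textbook facts.

**Theorem S.** *For $m_0\neq m_1$ and large $\Theta$ there are a closed disc $D$ of radius at least $\Theta^{-C}$ and two analytic families of homoclinic orbits, indexed by $\zeta\in D$, along which $W^u(\mathcal E_\infty)$ and $W^s(\mathcal E_\infty)$ meet transversally. In family $j\in\{0,1\}$, the orbit with index $\zeta$ has $z(-\infty)=\zeta$ and $z(+\infty)=S_j(\zeta)$. The scattering maps $S_j$ preserve area and satisfy $\|S_j\|_{C^4}\le\Theta^C$. In a suitable affine coordinate, in which $D$ is centred at $0$:*

1. *$S_0(0)=0$ and $DS_0(0)$ is a rotation by an angle $\beta$. This angle and the first Birkhoff coefficient $\mathcal T$ satisfy $|\beta|\asymp|\mathcal T|\asymp\Theta^{-3}$.*
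2. *$S_1$ has a fixed point $z_1$ with $0<|z_1|\le e^{-c\Theta^3}$ and $DS_1(z_1)=DS_0(0)+o(\Theta^{-3})$.*

### 1.3 Previous work and what is new

Blenders are due to Bonatti and Díaz [BD], and their symplectic version to Nassiri and Pujals [NP]. Li and Turaev [LT] create them by perturbation near whiskered tori. Paradela [P1, P2] develops the mechanism of [GP] for perturbations of product maps. To my knowledge, [GP] contains the only previous proof of Theorem 1.

That proof constructs a KAM curve of constant type and a family of weakly hyperbolic compositions of $S_0,S_1$ near it. It then finds well-distributed periodic points, and obtains a second blender by approximate reversibility. To return to the flow, it imports the parabolic normal form, the parabolic λ-lemma, and the strip and cone estimates of [GMPS, Theorems 5.2, 5.4 and §12].

We replace these steps by three elementary ones.

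- **Coding (§2).** For four overlapping affine maps, the contraction principle gives both blenders at once, with the same periodic point. It also gives the dense orbit.
- **Rescaling (§3).** At scale $|z_1|$, powers of $S_0$ and $S_1$ become rotations about two different points. These generate all rigid motions. One twist then yields the four affine maps.
- **A maximum principle (§4).** The tidal coefficient $\partial_r(-r^{-2})$ is positive. This gives the required $C^1$ control near infinity in the original variables.

In §6 we treat the abstract Theorem A of [GP]. It fails in the generality stated, and we prove a corrected version. We do not discuss their results on skew products and the restricted problem.

Several ideas are borrowed. Cross forms and boundary value problems come from Shilnikov [S], and the use of returns from infinity from Moser [M]. The covering property comes from [BD, NP]. Overlapping hyperbolic affine models appear in [AY] and [P2]. The use of twist to create hyperbolicity follows [C, GP].

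## 2. Four overlapping branches

Write $X=(X^s,X^u)$, where $X^s=(x,\xi)$ and $X^u=(\eta,y)$. All norms in this section are maximum norms. Put

$$\hat Q=\{|x|,|y|\le1,\ |\xi|,|\eta|\le2\},\qquad \delta=1/100.$$

A *branch of type* $\sigma=(\sigma',\sigma'')\in\{\pm\frac12\}^2$ is a relation $X\to\bar X$ on $\hat Q$ given in the cross form

$$(\bar x,\bar\xi,\eta,y)=G(x,\xi,\bar\eta,\bar y)=\left(0,\ \tfrac23\xi+\sigma',\ \tfrac23\bar\eta+\sigma'',\ 0\right)+e(x,\xi,\bar\eta,\bar y),\tag{2}$$

where $e$ is $C^1$ and $|e|,\|De\|<\delta$ on $\hat Q$. Thus $G$ maps $\hat Q$ into its interior and is $\frac34$-Lipschitz. The definition is symmetric under reversing time and exchanging $(x,\xi,\sigma')$ with $(y,\eta,\sigma'')$.

The model in the plane is

$$F_\sigma(\xi,\eta)=\left(\tfrac23\xi+\sigma',\ \tfrac32(\eta-\sigma'')\right).$$

Suppose that $W$ is sufficiently $C^1$-close to $F_\sigma$ on $[-3,3]^2$. Solving $W(\xi,\eta)=(\bar\xi,\bar\eta)$ for $(\bar\xi,\eta)$ and adding the equations $\bar x=y=0$ gives a branch of type $\sigma$. We then call $W$ a *planar branch*.

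**Lemma 2.1.**

*(i) Every sequence of branches $(G_k)_{k\in\mathbb Z}$ has exactly one orbit $(X_k)$ in $\hat Q$. The point $X_0$ depends continuously on $(G_k)$, for the product of the uniform topologies.*

*(ii) The same holds for sequences $(G_k)_{k\ge0}$ with the condition $X_0^s=h(X_0^u)$. Here $h$ is any fixed $1$-Lipschitz map from the $X^u$-rectangle of $\hat Q$ to its $X^s$-rectangle.*

*(iii) Two forward orbits that eventually use the same branches are asymptotic.*

*Proof.* Orbits are the fixed points of the operator $(X_k)\mapsto(Y_k)$ defined by

$$(Y^s_{k+1},Y^u_k)=G_k(X^s_k,X^u_{k+1}),$$

with $Y_0^s=h(Y_0^u)$ in case (ii). This is a $\frac34$-contraction in the supremum norm. Its iterates converge uniformly with respect to $(G_k)$, and each entry of an iterate involves finitely many $G_k$. This gives continuity. In (iii), the distances $d_k$ between the orbits eventually satisfy $d_k\le\frac34\max(d_{k-1},d_k,d_{k+1})$, so $\limsup d_k=0$. ∎

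Now fix four branches, one of each type. A *vertical curve* is a $1$-Lipschitz graph $y\mapsto(x,\xi,\eta)(y)$ over $[-1,1]$ contained in $\hat Q\cap\{|\eta|\le1\}$. *Horizontal curves* are defined symmetrically.

**Lemma 2.2.** *Every vertical curve contains the initial point of an infinite forward orbit. Every horizontal curve contains the final point of an infinite backward orbit.*

*Proof.* Given a vertical curve, choose a branch with $|\eta(0)-\sigma''|\le\frac12$. For each $\bar y$, the last two equations of (2) become

$$y=e_4,\qquad \bar\eta=\tfrac32\big(\eta(e_4)-\sigma''-e_3\big),\qquad\text{where } e=e(x(y),\xi(y),\bar\eta,\bar y).$$

The right sides lie in $[-1,1]$ and are $3\delta$-Lipschitz in $(y,\bar\eta,\bar y)$. So there is a unique solution $(y,\bar\eta)\in[-1,1]^2$, and it is $3\delta$-Lipschitz in $\bar y$. By (2), so are $\bar x$ and $\bar\xi$.

Thus part of the curve is mapped onto a new vertical curve. Repeat, and pass to the limit by compactness. The second statement is symmetric. ∎

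**Corollary 2.3.** *Suppose that the four maps $G$ do not depend on $x$ or $\bar y$. Then every $\zeta\in[-1,1]^2$ equals $(\xi_0,\eta_0)$ for some bi-infinite orbit.*

*Proof.* Lemma 2.2 gives a forward orbit from some point $(0,\zeta,y_0)$ and a backward orbit to some point $(x_0,\zeta,0)$. By hypothesis, both points can be replaced by $(x_0,\zeta,y_0)$. ∎

**Proposition 2.4.** *If the four branches are restrictions of a local diffeomorphism $\Psi$, then $\Psi$ has a symplectic blender.*

*Proof.* *Cones.* Differentiate (2) and put $M=\max(|dX^s|,|d\bar X^u|)$. Then $|dX^u|\le\frac34M$ and $|dy|\le\delta M$.

- If $|dX^u|\ge2|dX^s|$, then $M=|d\bar X^u|$ and $|d\bar X^s|\le(\frac14+\delta)M$.
- If $|dy|\ge3\max(|dx|,|d\xi|,|d\eta|)$, then $|d\bar X^s|,|d\bar\eta|\le2\delta M$ and $M=|d\bar y|$.

So both cones are strictly invariant and expanded. The stable cones are symmetric. Moreover, a suitable thin substrip of any cu-strip is foliated by vertical curves admitting the same $\sigma''$. Its images under the two branches $(\pm\frac12,\sigma'')$ contain two disjoint strips in $\hat Q$. These facts are the standing conditions H1 and H2 of [GP].

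*The periodic point.* Let $P$ be the point whose itinerary alternates between $\sigma$ and $-\sigma$. For $e=0$ it has $x=y=0$ and $|\xi|=|\eta|=\frac3{10}$. The errors move it by at most $4\delta$, so $P\in Q$. The cones show that it is hyperbolic.

*Intersection.* Take a cu-strip. Extend its function $h$ to be constant in $\eta$ on each side of the strip. The extension is $1$-Lipschitz. The middle curve $\eta=\frac12(\gamma_-+\gamma_+)$ of the strip is vertical, so it contains the initial point $X_0$ of a forward orbit.

From time $m$ on, replace the itinerary of this orbit by that of $P$. Lemma 2.1 gives a point of $W^s(P)$ on the graph of the extended $h$, and this point tends to $X_0$ as $m\to\infty$. Since $X_0$ lies strictly between the edges $\gamma_\pm$, the point lies in the strip for large $m$.

By symmetry, every cs-strip meets $W^u(P)$. By the implicit function theorem, the form (2) persists under $C^1$-small perturbations of $\Psi$. Hence $(P,Q)$ is both a cu-blender and a cs-blender. ∎

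## 3. The scattering maps generate the model

We need the standard error estimate for a long iteration. Norms are now Euclidean.

**Lemma 3.1.** *Let $T$ and $N$ be maps of the plane or cylinder depending on a parameter $m\to\infty$. Suppose that the $N$-orbits of each compact set stay in a fixed compact set. Suppose also that on each compact set*

$$\|DN\|\le1+O(1/m),\qquad D^2N=O(1/m),\qquad \|T-N\|_{C^1}=o(1/m).$$

*Then $T^k-N^k\to0$ in $C^1$ on compact sets, uniformly for $0\le k=O(m)$.*

*Proof.* The derivatives $DN^k$ are bounded. The errors $e_k=|T^k-N^k|$ and $d_k=\|DT^k-DN^k\|$ satisfy

$$e_{k+1}\le(1+C/m)e_k+o(1/m),\qquad d_{k+1}\le(1+C/m)d_k+Ce_k/m+o(1/m)$$

as long as $e_k\le1$. Summing gives $e_k=o(1)$, and then $d_k=o(1)$. ∎

**Proposition 3.2.** *For large $\Theta$ there are an affine coordinate $\zeta=(\xi,\eta)$ on $D$ and four compositions $W_\sigma$ of $S_0,S_1$ that are planar branches of the four types. Each composition begins and ends with $S_0$.*

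*Proof.* It suffices to prove this along a subsequence of any sequence $\Theta\to\infty$. Use the complex coordinate $w=z/z_1$, in which the discs $D$ exhaust the plane. Let $\mathcal L$ be the set of maps of the plane that are limits, in $C^1$ on compact sets, of compositions of $S_0$ and $S_1$. The compositions may depend on $\Theta$. The set $\mathcal L$ is closed under composition.

*Rigid motions.* In the coordinate $w$ we have $D^2S_j=O(\Theta^C|z_1|)$. Hence, in $C^1$ on compact sets,

$$S_0(w)=e^{i\beta}w+o(\beta),\qquad S_1(w)=1+e^{i\beta}(w-1)+o(\beta).$$

Since $\beta\to0$, Lemma 3.1 with $m=1/|\beta|$ shows that $\mathcal L$ contains all rotations about $0$ and about $1$. It therefore contains the group they generate. This group contains the translations by $1-e^{i\theta}$, whose differences fill a disc. So $\mathcal L$ contains all orientation-preserving rigid motions.

*A twist.* A change of the variable $z$, tangent to the identity, puts $S_0$ in the third-order Birkhoff normal form

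$$z\mapsto e^{i(\beta+\mathcal T|z|^2)}z+O(|z|^4).$$

The only divisors are $e^{ik\beta}-1$ with $1\le|k|\le4$, and they have size $\asymp\Theta^{-3}$. So the change of variable and the remainder have $C^4$ norms at most $\Theta^{C'}$ on a disc of radius $\Theta^{-C'}$, for some $C'$.

Put $\kappa=\mathcal T|z_1|^2$. In the coordinate $w$, the change of variable tends to the identity. The normal form becomes $e^{i(\beta+\kappa|w|^2)}w$, with a $C^1$ error $O(\Theta^{C'}|z_1|^3)=o(\kappa)$. Apply Lemma 3.1 with $k=m=\lfloor1/|\kappa|\rfloor$, along a subsequence on which $e^{ik\beta}$ converges and $\kappa$ has constant sign. After composing with a rotation, we find that $\mathcal L$ contains one of the twists $w\mapsto e^{\pm i|w|^2}w$.

*The model.* In orthonormal polar frames, the derivative of this twist is a shear of size $2|w|^2$. Where $2|w|^2=\frac56=\frac32-\frac23$, its singular values are $\frac23$ and $\frac32$. Composing on both sides with rigid motions gives $\Phi\in\mathcal L$ with

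$$\Phi(0)=0,\qquad D\Phi(0)=\operatorname{diag}(\tfrac23,\tfrac32).$$

For $\ell>0$, the four maps

$$w\mapsto\Phi\big(w-\ell(0,\sigma'')\big)+\ell(\sigma',0)$$

belong to $\mathcal L$. In the coordinate $\zeta=w/\ell$ they tend to $F_\sigma$ in $C^1$ as $\ell\to0$. Fix $\ell$ small, and then take $\Theta$ large. Since $S_0\to\mathrm{id}$, we may add a factor $S_0$ at both ends of each composition. ∎

## 4. The passage near infinity

Fix $\Theta$. Constants in this section may depend on $\Theta$, but not on the large radius $R$ or on the length of an orbit segment.

### 4.1 The equations

Put $u=1/r$, and solve $H=H_0$ for $L$ near $u=p=0$. By (1), the frequency $\Omega=\partial_LH>0$ has the form

$$\Omega=\Omega_0(p^2/2-u)+u^2\Omega_1(p,z)+O(u^3).$$

Take $t=\lambda$ as time, and replace $p$ by $v=\dot r=p/\Omega$. We have $\dot u=-u^2v$, $\dot p=-u^2/\Omega+O(u^3)$ and $\dot z=O(u^2)$. The chain rule gives

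$$\ddot r=-r^{-2}f(1/r,v,z,t),\qquad \dot z=r^{-2}g(1/r,v,z,t).\tag{3}$$

Here $f,g$ are smooth and $2\pi$-periodic in $t$, and $f|_{u=0}$ is a positive function of $v$ alone.

Compose $f$ and $g$ with cutoffs in $v$ and $z$ that are the identity near $v=0$ and near $D$. We may then assume, for large $r$ and all $v,z$, that $f,g$ are bounded in $C^1$ and

$$f\ge c>0,\qquad \partial_zf=O(1/r).$$

An *excursion* is a solution on an interval $[a,b]$, where $b-a>1$, with $r(a)=r(b)=R$ and $r\ge R$. Its midpoint time is $m=(a+b)/2$. A *tail* is a solution on $[a,\infty)$ with $r(a)=R$, $r\ge R$ and $v\to0$. For a tail we put $m=\infty$. In both cases, $d(t)$ denotes the distance from $t$ to the ends of the interval.

The function $r$ is strictly concave. While it increases, integrating $d(v^2)/dr=-2f/r^2$ gives $v^2\le C/r$, and concavity gives $r\ge v\,(t-a)$. The descent is symmetric. Using also $r^{-2}\le-C\dot v$, we obtain

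$$|v(t)|\le C\min\big(R^{-1/2},d(t)^{-1/3}\big),\qquad \int_t^{t'}r^{-2}\le C\big(|v(t)|+|v(t')|\big).\tag{4}$$

In particular,

$$|z(t)-z(m)|\le C\min\big(R^{-1/2},d(t)^{-1/3}\big).\tag{5}$$

So the cutoffs play no role when $z(m)\in D$ and $R$ is large. Along a tail, $r\to\infty$ and $z$ converges. Thus tails are the final segments of the orbits in $W^s(\mathcal E_\infty)$.

For excursions, concavity gives $r(m)\ge\frac12\max r$, and (4) gives $(b-a)/(\max r)^2\le C$. Therefore

$$r(m)\to\infty\quad\text{as }b-a\to\infty.\tag{6}$$

### 4.2 A maximum principle

**Lemma 4.1.** *Let $(\rho,\psi)$ be a solution of the linearization of (3) along an excursion or a tail, or the difference of two tails with the same $a$. For tails, assume that $\dot\rho\to0$ and that $\psi$ converges. If $R$ is large, then*

$$N:=\sup\big(|\rho|+|\dot\rho|+|\psi|\big)\le C\big(|\rho(a)|+|\rho(b)|+|\psi(m)|\big).$$

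*Here $\rho$ and $\psi$ are the $r$- and $z$-components. For tails, the term $\rho(b)$ is omitted.*

*Proof.* Linearizing (3) gives

$$\ddot\rho=A\rho+B\dot\rho+E\psi,\qquad A\asymp r^{-3},\quad B=O(r^{-2}),\quad E=O(r^{-3}).$$

Thus $A>0$, $|E|\le C_0A$, and $B$ is integrable. Moreover,

$$|\ddot\rho|+|\dot\psi|\le Cr^{-2}\big(|\rho|+|\dot\rho|+|\psi|\big).\tag{7}$$

For a difference of tails, average the coefficients over the segment joining the two solutions. The same inequalities hold, with $r_1^{-2}+r_2^{-2}$ in place of $r^{-2}$.

Let $M=\max(|\rho(a)|,|\rho(b)|,C_0\sup|\psi|)$. If $\rho$ ever exceeds $M$, then at some time $\rho>M$ and $\dot\rho>0$. From that time on, $e^{-\int B}\dot\rho$ increases, because $A\rho+E\psi>0$. So $\dot\rho$ stays above a positive constant. This contradicts $\rho(b)\le M$, or $\dot\rho\to0$ in the case of tails. The same argument applies to $-\rho$. Hence $|\rho|\le M$ and $N<\infty$.

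By (4) and (7), the oscillations of $\dot\rho$ and $\psi$ are at most $CR^{-1/2}N$. Also $\inf|\dot\rho|\le|\rho(a)|+|\rho(b)|$, by the mean value theorem or because $\dot\rho\to0$. Therefore

$$N\le C\big(|\rho(a)|+|\rho(b)|+|\psi(m)|\big)+CR^{-1/2}N.$$

For large $R$ the last term is absorbed. ∎

### 4.3 Long excursions converge to tails

Excursions form a four-dimensional manifold, parametrized by their initial data $(a,v(a),z(a))$. Consider the map that sends an excursion to $(a,z(m),b)$.

A vector in the kernel of its derivative has $\rho(a)=\rho(b)=0$ and $\psi(m)=0$. So the map is a local diffeomorphism, by Lemma 4.1. By (4) and (5), it is proper over the convex set $\{b-a>1\}$. Its domain is nonempty, since a body with $v=0$ at a large distance falls to $r=R$ in both time directions. The map is therefore a covering of a convex set. We fix a smooth inverse branch.

Let $\Sigma^\pm=\{r=R,\ \pm v>0\}$, with coordinates $(t\bmod2\pi,v,z)$. For large integers $n$, let

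$$E_n^+(a,\zeta,b)\in\Sigma^+,\qquad E_n^-(a,\zeta,b)\in\Sigma^-$$

be the first and last points of the chosen excursion on $[a,b+2\pi n]$ with midpoint value $z(m)=\zeta$. The map $E_n^+$ is a chart on $\Sigma^+$, provided that for each $\zeta$ we restrict $a$ to an interval shorter than $2\pi$.

**Lemma 4.2.** *For each $(a,\zeta)$ there is exactly one tail on $[a,\infty)$ with $z(\infty)=\zeta$. Its initial point $E^+_\infty(a,\zeta)$ defines a $C^1$ immersion, and $E_n^+\to E_\infty^+$ in $C^1$ on compact sets. Likewise, $E_n^-$ converges in $C^1$ to an immersion $E_\infty^-(\zeta,b)$ that parametrizes the first intersection of $W^u(\mathcal E_\infty)$ with $\Sigma^-$.*

*Proof.* Uniqueness follows from Lemma 4.1. Let $n\to\infty$, with parameters converging to $(a,\zeta,b)$. By (4) and (5), the excursions have convergent subsequences, and every limit is a tail with $z(\infty)=\zeta$. This proves existence and locally uniform convergence.

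The derivative of the excursion in a direction $(a',\zeta',b')$ solves the linearized equation with

$$\rho(a)=-v(a)a',\qquad \rho(b+2\pi n)=O(1),\qquad \psi(m)=\zeta'-\tfrac12(a'+b')\dot z(m).$$

By (6), $\psi(m)\to\zeta'$. By Lemma 4.1, these solutions are uniformly bounded. The mean value theorem then gives a time in $[m-n,m+n]$ at which $\dot\rho=O(1/n)$. Integrating (7) and using (4), we get for each fixed $t>a$

$$|\dot\rho(t)|+|\psi(t)-\zeta'|\le C(t-a)^{-1/3}+o(1).$$

So every subsequential limit solves the linearized equation along the tail, with

$$\rho(a)=-v(a)a',\qquad\dot\rho(\infty)=0,\qquad\psi(\infty)=\zeta'.$$

Lemma 4.1 shows that there is only one such solution. Hence

$$DE_n^+(a',\zeta',b')=\big(a',\ \dot\rho(a)+\dot v(a)a',\ \psi(a)+\dot z(a)a'\big)$$

converges locally uniformly. If the limit is zero, then $a'=0$ and the limiting solution has zero initial data, so $\zeta'=0$. Thus $E_\infty^+$ is an immersion.

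Time reversal preserves the form of (3) and gives the statement for $E_n^-$. ∎

## 5. Proof of Theorem 1

Fix $\Theta$ and the compositions $W_\sigma$ of Proposition 3.2. Then fix $R$ so large that §4 applies and each homoclinic orbit of Theorem S crosses $r=R$ exactly twice.

The orbit of family $j$ with index $\zeta$ enters at $E^-_\infty(\zeta,\mathsf b_j(\zeta))$ and leaves at $E^+_\infty(\mathsf a_j(\zeta),S_j\zeta)$, for some smooth real functions $\mathsf a_j,\mathsf b_j$. Let $\mathcal G_j$ be the flow map from $\Sigma^-$ to $\Sigma^+$ near this family.

### Joining excursions

Two excursions are joined by an orbit segment near family $j$ when

$$\mathcal G_jE_n^-(a,\zeta,b)=E_{\bar n}^+(\bar a,\bar\zeta,\bar b).\tag{8}$$

For $n=\bar n=\infty$ this equation does not involve $a$ or $\bar b$, and it has the solution

$$(b,\bar a,\bar\zeta)=(\mathsf b_j(\zeta),\mathsf a_j(\zeta),S_j\zeta).$$

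This solution is nondegenerate in the four unknowns $(b,\bar a,\bar\zeta)$. Indeed, a kernel vector gives a vector tangent to both $W^u$ and $W^s$, with $d\zeta=0$. By transversality it is tangent to the homoclinic family, which is parametrized by $\zeta$, so it vanishes. Since $E^\pm_\infty$ are immersions, the kernel vector vanishes too.

On each excursion use the coordinates $X=(x,\zeta,y)$, where

$$x=a-\mathsf a_0(S_0^{-1}\zeta),\qquad y=b-\mathsf b_0(\zeta).$$

Write one equation (8) for each factor of $W_\sigma$. These equations describe a chain of excursions from $X$ to $\bar X$. When all indices are $\infty$, the system is block triangular and nondegenerate. Since $W_\sigma$ begins and ends with $S_0$, its solution is

$$y=0,\qquad \bar x=0,\qquad\bar\zeta=W_\sigma(\zeta).$$

This is a branch of type $\sigma$.

Now give the first and last excursions indices $n,\bar n\in\mathcal N=\{n_0,n_0+1,\dots,\infty\}$, and give all intermediate ones the index $2n_0$. Lemma 4.2 and the implicit function theorem show that, for $n_0$ large, the system still defines a branch $G_{\sigma,n,\bar n}$ of type $\sigma$. These branches have three properties.

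- For finite $n,\bar n$, they describe true orbit segments.
- They depend continuously on $(n,\bar n)$ in the compact space $\mathcal N^2$.
- $G_{\sigma,\infty,\infty}$ does not depend on $x$ or $\bar y$, because its equations do not.

### Part (a)

Let $\mathcal X\subset\Sigma^+$ be a small neighbourhood of $\hat Q$ in the chart $E^+_{n_0}$. Excursions starting in $\mathcal X$ last $2\pi n_0+O(1)$, while the intermediate ones last $4\pi n_0+O(1)$. So the four branches $G_{\sigma,n_0,n_0}$ are restrictions of the first return map to $\mathcal X$. Proposition 2.4 gives a symplectic blender.

### Part (b)

To a sequence $\omega=(\sigma_k,n_k)_{k\in\mathbb Z}$ with $n_k\in\mathcal N$, associate the orbit of the branches $G_{\sigma_k,n_k,n_{k+1}}$. Let $\zeta_k(\omega)$ be its central coordinates. By Lemma 2.1, $\zeta_0$ is continuous in the product topology. By Corollary 2.3, every $\zeta\in[-1,1]^2$ equals $\zeta_0(\omega)$ for some $\omega$ with all $n_k=\infty$.

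Choose a sequence $\omega^*$ with all $n^*_k$ finite, in which every finite word with finite indices occurs infinitely often in both directions. It codes a true solution, defined for all time. Its forward shifts accumulate on every $\omega$, and so do its backward shifts. So for each $\zeta\in[-1,1]^2$, and in either time direction, there is a subsequence of excursions with

$$n^*_k\to\infty,\qquad\zeta_k(\omega^*)\to\zeta.$$

Consider the intervals $|t-m|\le\pi$ in the middle of these excursions. By (4)–(6), $(1/r,v,z)\to(0,0,\zeta)$ on them, while $\lambda=t$ runs through the whole circle. Both limit sets therefore contain $(\mathbb R/2\pi\mathbb Z)\times[-1,1]^2\subset\mathcal E_\infty$. The solution returns to $r=R$ after every excursion, so it is oscillatory. ∎

## 6. Pairs of twist maps

This section is not needed for Theorem 1. Let $\mathbb T=\mathbb R/\mathbb Z$, and fix $K\ge1$ and $0<b<\frac12$. Consider maps

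$$T_0(\varphi,J)=(\varphi+\beta+\tau J+J^2R_1,\ J+J^3R_2)\quad\text{on }\mathbb T\times[-b,b],$$

$$T_1(\varphi,J)=(\varphi+\tilde\beta(J)+\varepsilon f,\ J+\varepsilon g)\quad\text{on }[-b,b]^2,$$

where $R_1,R_2,f,g$ are functions of $(\varphi,J)$. Assume that $|\beta-p/q|\ge\alpha/q^2$ for all fractions $p/q$. Assume also that $\tau$, $\|R_i\|_{C^1}$, $\|\tilde\beta'\|_{C^0}$, $\|f\|_{C^2}$ and $\|g\|_{C^2}$ are at most $K$.

**Theorem 2.** *There is $c=c(K,b)>0$ with the following property. Suppose that*

$$0<\varepsilon\le c\min(\tau,\alpha),\qquad |g(0,0)|+|\partial_\varphi g(0,0)-1|\le c.$$

*Put $h=c\alpha$ if $\tilde\beta\equiv0$, and $h=c\min\{\alpha,(\alpha\varepsilon)^{1/3}\}$ otherwise. Then, for any two nonempty open subsets of $\mathbb A_h=\mathbb T\times[-h,h]$, some composition of $T_0,T_1$ maps a point of the first into the second. There is an orbit whose forward and backward closures both contain $\mathbb A_h$. The same holds for all $C^1$-close pairs.*

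For small $\varepsilon$, the hypotheses of [GP, Theorem A] imply ours by Cauchy estimates. The upper bound on $\tau$ is implicit there. That theorem asserts the conclusion with $h=\alpha/|\log\varepsilon|^3$, for analytic exact symplectic maps and arbitrary $\tilde\beta$.

Its proof drops $\tilde\beta$ when writing $T_1$ in Birkhoff coordinates [GP, §3.6, Step 3]. For $\tilde\beta\equiv0$, Theorem 2 gives a larger annulus under weaker assumptions. For general $\tilde\beta$, the next example shows that the logarithmic width is false and that the exponent $\frac13$ is sharp.

**Example.** Fix a small $\kappa>0$. Let $\Phi:(\theta,I)\mapsto(\varphi,J)$ be the exact symplectic map defined by

$$J=I-\kappa I^3\sin2\pi\varphi,\qquad\theta=\varphi+\tfrac{3\kappa}{2\pi}I^2\cos2\pi\varphi.$$

Let $\beta$ be the golden mean and $N(\theta,I)=(\theta+\beta+I,I)$. Put

$$T_0=\Phi N\Phi^{-1},\qquad T_1(\varphi,J)=\left(\varphi+\tfrac12,\ J+\tfrac{\varepsilon}{2\pi}\sin2\pi\varphi\right).$$

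These analytic exact symplectic maps satisfy all the hypotheses of [GP, Theorem A]. The map $T_0$ preserves $I$, and $T_1$ preserves $J+\frac{\varepsilon}{4\pi}\sin2\pi\varphi$. The level curves of these two functions at the value $(\varepsilon/4\pi\kappa)^{1/3}$ coincide. No orbit crosses this common curve, which lies at height $\asymp\varepsilon^{1/3}$.

*Proof of Theorem 2.* It suffices to prove the conclusion along a subsequence of any sequence of systems with $c\to0$. We may assume that $\tilde\beta(0)\to\beta_1$ in $\mathbb T$ and that $g(\cdot,0)\to g_0$ in $C^1$. Then $g_0(0)=0$ and $g_0'(0)=1$.

Put $n=\lceil c^{-1/2}/\alpha\rceil$. Dirichlet's theorem gives a reduced fraction $p/q$ with $q\le n$ and $|q\beta-p|\le1/n$. The condition on $\beta$ forces $q\ge\alpha n\ge c^{-1/2}$. Hence any $n$ consecutive multiples of $\beta$ are $2\sqrt c$-dense in $\mathbb T$.

*The four branches.* Put $Y=J/\varepsilon$. On bounded sets,

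$$T_0=(\varphi+\beta+\tau\varepsilon Y,\ Y)+O_{C^1}(\varepsilon^2).$$

We have $\varepsilon^2=o(\tau\varepsilon)$ and $n\tau\varepsilon\to0$. By Lemma 3.1, every shear $H_{a,t}=(\varphi+a+tY,Y)$ with $t\ge0$ is a $C^1$ limit of powers of $T_0$. Also, on $|\varphi|<b$,

$$H_{-\beta_1,0}\,T_1\to V=(\varphi,\ Y+g_0(\varphi)).$$

In the coordinate $Z=(\varphi,Y)/\ell$, the map $H_{\ell a,1/6}\,V\,H_{\ell a',0}$ tends, as $\ell\to0$, to

$$Z\mapsto M(Z+a'e_1)+ae_1,\qquad M=\begin{pmatrix}7/6&1/6\\1&1\end{pmatrix},\qquad e_1=\begin{pmatrix}1\\0\end{pmatrix}.$$

The eigenvalues of $M$ are $\frac23$ and $\frac32$, and $a'Me_1+ae_1$ can be any vector. Fixing $\ell$ small and using an eigenbasis of $M$, we obtain four compositions that are planar branches of the four types.

By Lemma 2.1 and Corollary 2.3, an itinerary containing every word infinitely often gives a forward orbit that accumulates on all of $U=(-1,1)^2$. The set $U$ is a fixed neighbourhood of the origin in the $(\varphi,Y)$-plane. This conclusion persists under $C^1$-small perturbations.

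*Reaching $U$.* Put $h_1=c\min\{\alpha,(\alpha\varepsilon)^{1/3}\}+K\varepsilon$. For $|J|\le2h_1$ and $k\le n$, the map $T_0^k$ changes $J$ by $O(nh_1^3)=o(\varepsilon)$. It changes $\varphi$ by $k\beta+O(nh_1)=k\beta+o(1)$. So we can move $\varphi$ to any prescribed value, with errors $o(1)$ in both $\varphi$ and $Y$.

Choose $d>0$ with $[-d,d]\subset g_0([-b/2,b/2])$. Such a rotation followed by $T_1$ changes $Y$ by any prescribed amount in $[-d,d]$, up to $o(1)$. Repeating this, we bring any point with $|J|\le h_1$ to $Y=o(1)$. A last rotation brings it into $U$.

Now suppose that $\tilde\beta\equiv0$ and $|J|\le c\alpha$. At most $n$ iterates of $T_0$ still move $\varphi$ to any prescribed value up to $o(1)$. They preserve the sign of $J$ and keep $|J|\le2c\alpha$. Move to a point where $g_0=-d\operatorname{sign}J$, and then iterate $T_1$ alone. Each step moves $J$ towards zero by between $d\varepsilon/2$ and $K\varepsilon$, and moves $\varphi$ by at most $K\varepsilon$. So we reach $|J|\le K\varepsilon$ while $\varphi$ moves by only $O(c\alpha)$. The previous case now applies.

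*Conclusion.* The inverse maps satisfy the same estimates with opposite signs, with $T_1^{-1}$ applied near $\varphi=\beta_1$. So every point of $\mathbb A_h$ can be sent into $U$ both forwards and backwards. By compactness, finitely many compositions suffice. This property is therefore also robust.

Given two open sets, send part of the first forwards into $U$, and part of the second backwards into $U$. The maps are local diffeomorphisms, so both images are open, and the orbit accumulating on $U$ joins them. This proves transitivity.

Finally, take a countable basis of $\mathbb A_h$. Using transitivity, extend a composition alternately forwards and backwards so that it visits each basis element in both directions, shrinking a closed ball of initial points at each step. A point common to these nested balls has the required orbit. ∎
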